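\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\EE}{\mathbf E}
\newcommand{\II}{\mathbb I}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Xx}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\newcommand{\mott}{\beta^{\frac{\alpha+1}{\alpha+1+d}}}

\title[Mott law up to a polynomial prefactor]{Mott law up to a polynomial
prefactor for a random walk in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

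\begin{document}

\begin{abstract}
We study Mott variable--range random walk on a stationary simple point process
in $\RR^d$, $d\geq2$, with independent energy marks. We prove that at low
temperature its diffusion matrix equals, up to factors polynomial in $\zeta_c$,
the critical conductance $e^{-\zeta_c}$ of a Poisson process of the same
intensity. We assume a concentration bound for the point process and a doubling
condition for the energy distribution. This gives Mott law with the exact
exponential term and with a prefactor lying between two powers of the
temperature. It also sharpens the upper bound of Faggionato and Mathieu under
their own hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivations}
In a strongly disordered solid at inverse temperature $\beta\gg1$, electrons
move by hopping between localized states. If the density of states behaves as
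$|E|^\alpha$ near the Fermi level, Mott law predicts in dimension $d\geq2$ a
conductivity of the form
\begin{equation}\label{law}
\sigma_0(\beta)\exp\bigl\{-c\,\mott\bigr\}.
\end{equation}
The percolation theory of hopping \cite{AHL,SE} identifies the exponent with a
percolation threshold, and predicts that the prefactor $\sigma_0(\beta)$ is a
power of $\beta$.

In the mean field description, the conductivity is proportional to the
diffusion matrix $D(\beta)$ of a random walk on the impurities. Faggionato,
Schulz--Baldes and Spehner \cite{FSS} bounded $D(\beta)$ from below by an
expression of the form \eqref{law}. Faggionato and Mathieu \cite{FM} bounded it
from above, with a different constant $c$. Later Faggionato \cite{F}, relying on
the crossing estimates of \cite{FMi,FH}, found the constant when the impurities
form a Poisson process and the density of states is an exact power near zero.
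Her result reads $\ln D(\beta)=-(c+o(1))\mott$, and she conjectured that it
extends to many other point processes. It leaves open the size of the
prefactor, which might still be a stretched exponential. Here we reduce the
error in $\ln D(\beta)$ to $O(\ln\beta)$, in every dimension $d\geq2$ and for a
wide class of point processes.

\subsection{Model and results}
Let $\hat\xi$ be a stationary simple point process on $\RR^d$, $d\geq2$, with
intensity $\rho\in(0,\infty)$. Its points carry i.i.d.\ marks $E_x\in[-1,1]$
with law $\nu$. We write $\xi$ for the marked process, $\Pp$ for its law and
$\Pp_0$ for the Palm distribution. The walk jumps from $x$ to $y\neq x$ at rate
\[
c_{x,y}=\exp\{-|x-y|-\beta u(E_x,E_y)\}.
\]
Here $u$ is a symmetric Borel function such that, for some $\kappa_1,\kappa_2>0$,
\[
\kappa_1(|E|+|E'|)\leq u(E,E')\leq\kappa_2(|E|+|E'|).
\]
The physical choice is $u(E,E')=(|E|+|E'|+|E-E'|)/2$. As in \cite{FM},
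$D(\beta)$ is the symmetric matrix given by
\begin{equation}\label{var}
a\cdot D(\beta)a=\inf_{f\in L^\infty(\Pp_0)}\EE_{\Pp_0}\Bigl[\sum_{x\in\hat\xi}
c_{0,x}\bigl(a\cdot x-f(S_x\xi)+f(\xi)\bigr)^2\Bigr],
\end{equation}
where $S_x$ is the translation by $-x$. See \cite{FSS} for its identification
with the diffusion matrix of the walk.

Let $\Gg_t(\xi)$ be the graph on $\hat\xi$ in which $x,y$ are joined when
$c_{x,y}\geq e^{-t}$. We denote by $\zeta_c=\zeta_c(\beta,\rho)$ the infimum of
those $t$ for which $\Gg_t$, \emph{built on a Poisson process of intensity $\rho$
with marks of law $\nu$}, has an infinite component with positive probability.
We also set $G(E)=\nu([-E,E])$.

\begin{theo}\label{main}
Assume the following two conditions.
\begin{itemize}
\item[(A)] $\nu(\{0\})=0$, and $0<G(2E)\leq C_0G(E)$ for some $C_0$ and all $E>0$.
\item[(B)] There are a constant $C_0$ and a lattice tiling $(Q_z)_{z\in\ZZ^d}$
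of $\RR^d$ by translates of a parallelepiped such that the variables
$Y_z=\hat\xi(Q_z)$ satisfy
\[
\EE\exp\Bigl\{\sum_zf_z(Y_z-\EE Y_z)\Bigr\}\leq\exp\Bigl\{C_0\sum_zf_z^2\Bigr\}
\]
for all finitely supported $f$ with $|f|\leq1/C_0$.
\end{itemize}
Then $\zeta_c\to\infty$ as $\beta\to\infty$, and there is $C$, independent of
$\beta$, such that for $\beta$ large
\begin{equation}\label{eqmain}
\zeta_c^{-C}e^{-\zeta_c}\,\II\leq D(\beta)\leq\zeta_c^{C}e^{-\zeta_c}\,\II .
\end{equation}
\end{theo}

Condition (B) holds for Poisson processes, diluted crystals, finitely dependent
processes with an exponential moment, and determinantal processes
(Section \ref{examples}).

To recover \eqref{law}, suppose that $u$ is positively homogeneous of degree
one. Suppose also that $\nu(dE)=g_\pm|E|^\alpha dE$ for small $\pm E>0$, where
$\alpha>-1$ and $g_++g_->0$. Divide lengths by $t$ and energies by $t/\beta$. For
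$t/\beta$ small, and up to isolated points, the Poissonian $\Gg_t$ becomes the
graph with edges $|x-y|+u(E_x,E_y)\leq1$ on a Poisson process of intensity
$\lambda\,dx\,g_\pm|E|^\alpha dE$, with
$\lambda=\rho t^{\alpha+1+d}\beta^{-\alpha-1}$. Let $\lambda_c\in(0,\infty)$ be
the critical value of $\lambda$. Then \eqref{eqmain} gives
\[
\beta^{-C}\exp\bigl\{-c_*\mott\bigr\}\II\leq D(\beta)\leq
\beta^{C}\exp\bigl\{-c_*\mott\bigr\}\II,\qquad
c_*=(\lambda_c/\rho)^{\frac1{\alpha+1+d}} .
\]
Thus the bounds of \cite{FSS} and \cite{FM} hold with one and the same constant
in the exponent.

Our second result is stated under exactly the hypotheses of \cite[Theorem 1]{FM}.

\begin{theo}\label{second}
Assume the following two conditions.
\begin{itemize}
\item[(i)] $0<G(E)\leq c_0E^{\alpha+1}$ on $(0,1]$, for some $c_0>0$ and
$\alpha>-1$.
\item[(ii)] For some $p\in(0,1]$ and $\rho',K>0$, the field of the numbers of
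points of the $p$--thinning of $\hat\xi$ in the cubes $x+[-K/2,K/2)^d$,
$x\in K\ZZ^d$, is stochastically dominated by the same field for a Poisson
process of intensity $\rho'$.
\end{itemize}
Then for every $B>0$ there is $C$ such that, for $\beta$ large,
\[
D(\beta)\leq\beta^C\exp\Bigl(-\min\bigl\{\zeta_c(\beta,\rho'/p),\,B\mott\bigr\}
\Bigr)\II .
\]
\end{theo}

Under (i) we have $\zeta_c\geq c\,\mott$ (Lemma \ref{threshold}), so Theorem
\ref{second} contains \cite[Theorem 1]{FM}. The exponents $C$ that we obtain are
very large. We do not determine the true power in the prefactor, nor prove that
it exists. For $d=3$ it is expected to involve the correlation length exponent
of percolation \cite{SE}.

\subsection{Overview}
Changing the threshold $t$ by one unit has the effect of changing the intensity
by a relative amount at least of order $\eps=1/\zeta_c$. We therefore need to
know that, at distance $\eps$ from criticality, a marked Poisson graph shows its
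subcritical or supercritical behavior on a scale polynomial in $1/\eps$. This is
Proposition \ref{dichotomy}.

Its proof builds on the recent work of Feng \cite{Fe} on polynomial one--arm
decay for critical bond percolation on $\ZZ^d$, which grew out of the gluing
inequality of Kozma and Nitzan \cite{KN}. Independent work of Demin along
similar lines is reported in \cite{Fe}. We take two ideas from \cite{Fe}: to
compare a cluster with a deterministic path by selecting an open path at
random, and to use a second moment argument at a scale where the one--arm
probability is nearly constant.

The comparison in \cite{Fe} concerns independent edges, whereas one Poisson
point can merge many clusters. After the preliminaries of Section \ref{prelim},
we prove a version for points in Section \ref{secpath}, by a different argument
based on relative entropy. In Section \ref{secpoisson} we combine it with a
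multiscale argument. An induction on the set of marks removes any need for
monotonicity or irreducibility of $u$. Section \ref{secgeneral} couples general
point processes with Poisson ones, Section \ref{secproof} proves the theorems,
and Section \ref{examples} gives examples.

\section{Marked Poisson point processes}\label{prelim}

We use freely the Mecke formula, Russo's formula and the Harris--FKG inequality
\cite{LP}. Constants $c,C$ may change from line to line and never depend on
$\beta$. Balls $B(x,r)$ are closed, and a set $W\subset\RR^d$ is identified with
$W\times[-1,1]$.

A \emph{model} consists of a finite measure $\mu$ on $[-1,1]$ and a symmetric
Borel function $\ell:[-1,1]^2\to(-\infty,1]$. Usually $\ell$ is fixed and
omitted from the notation. Let $\omega$ be the Poisson process of intensity
$\Lambda=dx\otimes\mu$, and put $\|\mu\|=\Lambda(B(0,1))$. Two distinct marked
points are \emph{adjacent} if $|x-y|\leq\ell(E_x,E_y)$. We write $N(\gamma)$ for
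the set of all marked points adjacent to some point of $\gamma$. We say that
$S\con S'$ in $W$ if a path of $\omega\cap W$, possibly a single point, starts in
$S$ and ends in $S'$.

Let $\pi_m(r)=\pi^\mu_m(r)$ be the probability that a point with mark $m$, added
at the origin, is connected to a point outside $B(0,r)$. Put
$\Pi(r)=\sup_m\pi_m(r)$. The Mecke formula gives
\begin{equation}\label{onestep}
\Pi(r)\leq|B(0,1)|\int\pi_m(r-1)\,\mu(dm),\qquad r\geq1 .
\end{equation}
We call $\mu$ \emph{$n$--short} if $\Pi^\mu(k(n+1))\leq2^{-k}$ for all integers
$k\geq0$. Such a model does not percolate. The next lemma is the argument of
Duminil-Copin and Tassion \cite{DT}.

\begin{lemma}\label{sharp}
Let $0<\eps\leq1$ and $n\geq1$. If $\Pi^{(1+\eps)\mu}(n)<\eps/4$, then $\mu$ is
$n$--short.
\end{lemma}

\begin{proof}
Fix $o=(0,m)$. For a Borel set $S\subset B(0,n)$ of marked points, let $C_S$ be
the cluster of $o$ in $(\omega\cap S)\cup\{o\}$. Put
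$\varphi(S)=\EE\,\Lambda(N(C_S)\setminus S)$, computed for $\mu$.

Let $\mathcal K$ consist of the points of $\omega$ connected to $B(0,n)^c$. Let
$\mathcal S$ be the set of marked points of $B(0,n)$ with no neighbor in
$\mathcal K$. Given $\mathcal K$, the rest of $\omega$ is a Poisson process on
$\mathcal S$. The arm event fails exactly when $o\in\mathcal S$, and then the
pivotal points are those of $N(C_{\mathcal S})\setminus\mathcal S$. By Russo's
formula,
\[
\partial_s\pi_m^{s\mu}(n)\geq\bigl(1-\pi_m^{s\mu}(n)\bigr)\inf_S\varphi(S),
\qquad s\geq1 .
\]
Since $1-e^{-\eps/2}\geq\eps/4$, some $S$ has $\varphi(S)\leq1/2$.

Let $r\geq n+1$. After its last visit to $C_S$, a path from $o$ to $B(0,r)^c$
moves to $N(C_S)\setminus S$. Given $C_S$, the process $\omega\setminus C_S$ is
Poisson with intensity at most $\Lambda$. Hence
$\pi_m(r)\leq\frac12\Pi(r-n-1)$. This holds for every $m$, and we iterate.
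\end{proof}

We call a random subset of $\ZZ^d$ \emph{$\delta$--sparse} if any $k$ sites at
mutual $\ell^\infty$--distance at least $10$ all belong to it with probability at
most $\delta^k$. The union of two $\delta$--sparse sets is
$2\sqrt\delta$--sparse, whatever their dependence.

\begin{lemma}\label{peierls}
Let the set of bad sites be $\delta$--sparse, with $\delta\leq\delta(d)$.
\begin{itemize}
\item[(a)] With probability at least $1-2^{-k}$, every self--avoiding $*$--path
of $k$ sites starting at a given site has fewer than $k/2$ bad sites.
\item[(b)] Almost surely some infinite nearest--neighbor path avoids the bad
sites.
\item[(c)] With probability tending to $1$ as $n\to\infty$, a given planar
$n\times n$ square has at least $n/2$ disjoint left--right crossings avoiding
the bad sites.
\end{itemize}
\end{lemma}

\begin{proof}
A union bound shows that (a) fails with probability at most
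$3^{dk}2^k\delta^{k/(2\cdot10^d)}$. By (a), only finitely many bad $*$--circuits
in a coordinate plane surround the origin, which gives (b). If the event in (c)
fails, Menger's theorem and planar duality give a top--bottom $*$--path with
fewer than $n/2$ sites that are not bad. By (a) this has probability at most
$n2^{-n}$.
\end{proof}

We now return to $\Gg_t$ on a Poisson process of intensity $\rho$. Set
$I_\zeta=\{E:|E|\leq2\zeta/(\kappa_1\beta)\}$. If $t\leq2\zeta$, points with
marks outside $I_\zeta$ are isolated. Discarding them and dividing lengths by
$t$, we obtain the model
\begin{equation}\label{rescale}
\mu=\rho\,t^d\,\nu|_{I_\zeta},\qquad\ell=1-\beta u/t .
\end{equation}
A dilation by $s\geq1$ sends edges of $\Gg_t$ to edges of $\Gg_{st}$, so that
\begin{equation}\label{dilate}
\zeta_c(\beta,\rho)\leq s\,\zeta_c(\beta,s^d\rho).
\end{equation}

\begin{lemma}\label{threshold}
Under {\rm(A)}, $\zeta_c\to\infty$ and $\zeta_c^d\,\nu(I_{\zeta_c})$ is bounded.
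Under {\rm(i)}, $\zeta_c\geq c\,\mott$ for $\beta$ large.
\end{lemma}

\begin{proof}
By \eqref{onestep}, $\Gg_t$ does not percolate if $\rho|B(0,1)|t^d\nu(I_t)<1$.
This gives the divergence of $\zeta_c$ and its lower bound. Recall that the
Boolean model percolates at high density \cite{MR}; in particular
$\zeta_c<\infty$. Two points with $|E|\leq\zeta_c/(4\kappa_2\beta)$ at distance at
most $\zeta_c/4$ are joined in $\Gg_{3\zeta_c/4}$, which does not percolate. Hence
$\zeta_c^d\,G(\zeta_c/(4\kappa_2\beta))\leq C$, and the doubling condition
concludes the proof.
\end{proof}

\section{Connection bounds via a random path}\label{secpath}

\begin{prop}\label{path}
For every $\Delta\geq1$ there is $\sigma\in(0,1)$ with the following property.
Let $\|\mu\|\leq\Delta$, let $W\subset\RR^d$ be a bounded Borel set, and let
$O,A,T$ be Borel sets of marked points. Take all connections in $W$, and put
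$q(\gamma)=\PP(N(\gamma)\ncon T)$ for deterministic $\gamma$. Then
\begin{equation}\label{eqpath}
\PP(O\con A,\ O\ncon T)\leq\EE\bigl[\max_\gamma q(\gamma)^\sigma\bigr],
\end{equation}
where $\gamma$ ranges over the paths of $\omega\cap W$ from $O$ to $A$, and
$\max\emptyset=0$.
\end{prop}

We first treat site percolation, with the same notation.

\begin{lemma}\label{site}
Let $p\leq1/2$ and $\Delta\geq1$. For site percolation with parameter $p$ on a
finite graph with degrees at most $\Delta/p$, inequality \eqref{eqpath} holds
with $\sigma=\chi^2/4$, where $\chi=2^{-6}e^{-6\Delta}$.
\end{lemma}

\begin{proof}
We may assume $O\neq\emptyset$. Add to the graph a path of $|O|$
\emph{auxiliary} vertices, always open, and join it to $O$ by a perfect
matching. The other vertices are called \emph{ordinary}. Let $x_0$ be an
auxiliary vertex and $\Cc$ its open cluster. The event in \eqref{eqpath} is
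\[
F=\{\Cc\cap A\neq\emptyset,\ \Cc\cap T=\emptyset\}.
\]
We write $z\sim\Cc$ if $z$ has a neighbor in $\Cc$.

\smallskip\noindent$\bullet$ \emph{Selection of a path.}
Give all vertices independent uniform labels in $[0,1]$. When $\Cc$ meets $A$ we
construct an open path $\Gamma=(x_0,\dots,x_l)$ as follows. Given
$x_0,\dots,x_i$, let $M_i$ consist of these vertices and their neighbors. Put
$N_i=M_i\setminus M_{i-1}$, where $M_{-1}=\{x_0\}$. An open path is
\emph{$i$--admissible} if it starts in $N_i$ and its other vertices avoid $M_i$.
If $x_i\in A$ we stop. Otherwise $x_{i+1}$ is the vertex of smallest label among
the starting points of $i$--admissible paths ending in $A$. There is such a
path: take the one used at the previous step (for $i=0$, any open path from
$x_0$ to $A$), from its last visit to $N_i$ onwards.

Fix a possible value $\gamma=(x_0,\dots,x_l)$ of $\Gamma$. For $j<l$, a vertex of
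$N_j$ is \emph{left} if its label is smaller than that of $x_{j+1}$. A
\emph{left path of index $j$} is a $j$--admissible path starting at a left
vertex. Let $\Dd$ consist of $\gamma$, the left vertices and, for each $j$, the
vertices outside $M_j$ adjacent to a left path of index $j$. We record three
facts.

(a) $\Gamma=\gamma$ if and only if $\gamma$ is open and no left path ends in $A$.
This event persists when vertices off $\gamma$ are closed. On it, a left path of
index $j$ meets neither $\gamma$ nor any $N_i$ with $i\geq j+2$. Indeed, it avoids
$x_0,\dots,x_{j+1}$ by definition, and in the remaining cases it could be
continued along $\gamma$ to $A$.

(b) On $\{\Gamma=\gamma\}$, let $\Hh$ be generated by the labels, by $\Dd$ and by
the states in $\Dd$. Changing states outside $\Dd$ does not change the left
paths. Thus, given $\Hh$, the ordinary vertices outside $\Dd$ are independently
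open with probability $p$. Moreover $\Gamma$, $F$ and the data generating $\Hh$
are functions of $\Cc$ and of the labels.

(c) Given all the states and $\Gamma=\gamma$, the probability that none of $k$
prescribed vertices is left is at least $2^{-k}$. Indeed, the $N_j$ are
disjoint, and the conditioning says only that each $x_{j+1}$ has the smallest
label in a certain subset of $N_j$. It then also precedes $k_j$ prescribed
vertices of $N_j$ with probability at least $1/(1+k_j)$.

\smallskip\noindent$\bullet$ \emph{Two entropy computations.}
Assume $\PP(F,\Gamma=\gamma)>0$ and put $\QQ=\PP(\,\cdot\mid F,\Gamma=\gamma)$.
Explore the cluster of $T$ in the original graph. At step $t$ we reveal the
first unrevealed vertex $z_t$, in a fixed order, that belongs to $T$ or is
adjacent to a revealed open vertex. Let $\Ff_t$ be the history before step $t$,
and put
\[
v_t=\QQ(z_t\sim\Cc\mid\Ff_t),\qquad
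w_t=\QQ(z_t\sim\Cc,\ z_t\notin\Dd\mid\Ff_t,\Hh).
\]
On $F$, the vertex $z_t$ is closed if $z_t\sim\Cc$. If $z_t\not\sim\Cc$, switching
its state does not change $\Cc$. By (b) it follows that
\[
\QQ(z_t\text{ open}\mid\Ff_t)=p(1-v_t),\qquad
\QQ(z_t\text{ open}\mid\Ff_t,\Hh)=p(1-w_t)\ \text{ if }z_t\notin\Dd .
\]
The relative entropy of the Bernoulli law of parameter $p(1-v)$ with respect to
that of parameter $p$ lies between $pv^2/2$ and $2pv^2$.

Let $\gamma'$ be the part of $\gamma$ after its last auxiliary vertex. It is a
path from $O$ to $A$. Under $\QQ$ the exploration finds no open vertex in
$N(\gamma')$, and this event has $\PP$--probability $q(\gamma')$. So the relative
entropy of the law of the exploration under $\QQ$, with respect to its law under
$\PP$, is at least $-\ln q(\gamma')$. By the chain rule,
\begin{equation}\label{ent1}
-\ln q(\gamma')\leq2p\,\EE_\QQ\sum_tv_t^2 .
\end{equation}

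Next, the relative entropy of $\QQ(\cdot\mid\Hh)$ with respect to
$\PP(\cdot\mid\Hh)$ equals $-\ln\PP(F\mid\Hh)$. It can only decrease if we observe
the exploration alone. The chain rule, (b) and Jensen's inequality give
\begin{equation}\label{ent2}
\frac p2\,\EE_\QQ\sum_tw_t^2\leq\ln\EE_\QQ\frac1{\PP(F\mid\Hh)}
\leq-\ln\PP(F\mid\Gamma=\gamma).
\end{equation}
We claim that
\begin{equation}\label{claim}
\EE_\QQ(w_t\mid\Ff_t)\geq\chi v_t .
\end{equation}
By Jensen's inequality, \eqref{ent1}--\eqref{claim} yield
$\PP(F\mid\Gamma=\gamma)\leq q(\gamma')^{\chi^2/4}$. The lemma follows by averaging
over $\gamma$.

\smallskip\noindent$\bullet$ \emph{Proof of \eqref{claim}.}
Fix a history and write $z=z_t$. Let $\mathcal A$ be the event that this history
occurs together with $F$, $\Gamma=\gamma$ and $z\sim\Cc$. We must show that
$\PP(\mathcal A,z\notin\Dd)\geq\chi\PP(\mathcal A)$. We modify each configuration
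of states compatible with $\mathcal A$ in two steps, without looking at the
labels.

\emph{Step 1.} If $z$ has a neighbor that is auxiliary or on $\gamma$, close all
its ordinary neighbors in $\Cc\setminus\gamma$. Otherwise keep one neighbor in
$\Cc$ at minimal distance from $x_0$ within $\Cc$, and close its other neighbors
in $\Cc$. In the new configuration $z\sim\Cc$, and $z$ has at most one neighbor
$y$ in $\Cc\setminus\gamma$.

\emph{Step 2.} If $y$ exists, consider the open paths from $y$ stopped at their
first vertex in $M_l$. Their endpoints are off $\gamma$. Choose an endpoint
$w\in N_i$ with $i$ maximal. Close all ordinary vertices of
$\Cc\cap(N_{i-1}\cup N_i)$ outside $\gamma\cup\{w\}$, where $N_{-1}=\emptyset$. The
vertex $y$ stays in $\Cc$.

We have closed only vertices of $\Cc\setminus\gamma$, and none of these had been
revealed. Hence, by (a), $\mathcal A$ still holds for every labeling for which
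it held before. The modified configuration determines $y$ and $i$. It differs
from the original one only at ordinary neighbors of $z$, $x_{i-1}$ and $x_i$. The
total probability of its preimages is therefore at most
$(1-p)^{-3\Delta/p}\leq e^{6\Delta}$ times its own probability.

Now take a modified configuration and labels for which $\Gamma=\gamma$. If
$z\in\Dd$, then either $z$ is left or some left path, of index $j$ say, ends at
$y$. The last vertex in $M_l$ of such a path lies in some $N_{j'}$ with
$j'\geq j$, so $j\leq i$ by maximality. If $j<i$, the path can be continued to
$w$, so $i\leq j+1$ by (a). The path therefore starts in $N_{i-1}\cup N_i$, and
hence at $w$ or at one of at most four auxiliary vertices. Thus $z\notin\Dd$
unless one of at most six prescribed vertices is left. By (c) this proves
\eqref{claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{path}]
Work in $W$, and realize $\omega$ as the $p$--thinning of a Poisson process
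$\omega_0$ of intensity $\Lambda/p$. With probability tending to $1$ as $p\to0$,
all degrees in $\omega_0$ are at most $2\Delta/p$. Given $\omega_0$, Lemma
\ref{site} then applies with $2\Delta$ in place of $\Delta$. In it, $q(\gamma)$ is
replaced by the conditional probability $q_0(\gamma)$ that $N(\gamma)\ncon T$ in
a fresh thinning of $\omega_0$.

Three conditionally independent thinnings are within total variation distance
$O(p)$ of three independent copies of $\omega$. Expanding the square with two
fresh thinnings, we get for each $n$
\[
\EE\Bigl[\mathbf 1_{|\omega|\leq n}\sum_{\gamma\subset\omega}
\bigl(q_0(\gamma)-q(\gamma)\bigr)^2\Bigr]\longrightarrow0 .
\]
So \eqref{eqpath} follows by letting $p\to0$.
\end{proof}

\section{Polynomial length scales in the Poissonian case}\label{secpoisson}

Fix $L\geq10$. An \emph{entrance} at $x$ is a point of $\omega$ in
$B(x,4L)\setminus B(x,3L)$ that is connected in $B(x,4L)$ to $B(x,L)$. A site
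$x\in10L\ZZ^d$ is \emph{good} if it has an entrance and every entrance at $x$ is
connected in $B(x,20L)$ to $B(y,L)$, for each of the $2d$ neighbors $y$ of $x$ in
$10L\ZZ^d$. The last point outside $B(y,3L)$ of such a connection is an entrance
at $y$. Consequently:
\begin{equation}\label{follow}
\parbox{0.84\textwidth}{for every nearest--neighbor path $(x^i)$ of good sites,
some walk in $\omega\cap\bigcup_iB(x^i,20L)$ visits all the balls $B(x^i,4L)$.}
\end{equation}
We call $\mu$ \emph{$L$--good} if the origin is good with probability at least
$1-1/L$. The sites that are not good then form, after rescaling, a
$1/L$--sparse set. By Lemma \ref{peierls}, an $L$--good model percolates if $L$
is large.

\begin{prop}\label{dichotomy}
For every $\Delta\geq1$ there are $\tau,\eps_0>0$, depending only on $d$ and
$\Delta$, with the following property. If $\|\mu\|\leq\Delta$ and
$0<\eps\leq\eps_0$, then either $\mu$ is $\eps^{-\tau}$--short, or some measure
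$\mu'\leq(1+\eps)\mu$ is $L$--good for some $L\in[\eps^{-2},\eps^{-2\tau}]$.
\end{prop}

In the next three lemmas $\|\mu\|\leq2\Delta$, and $\sigma$ is the corresponding
exponent of Proposition \ref{path}. The first two are counterparts of
\cite[Lemmas 4--6]{Fe}.

\begin{lemma}\label{regular}
Let $0<a\leq1/144$, and let $n$ be large in terms of $a$ and $\Delta$. If
$\Pi(n)\geq n^{-a}$, there are $R\in[\sqrt n/2,n]$ and a Borel set $H$ of marks
with $\|\mu|_H\|\geq1/8$ such that, for all $m\in H$,
\begin{equation}\label{reg}
\pi_m(R)\geq R^{-5a},\qquad
\pi_m(s)\leq(2R/s)^{\sqrt a}\,\pi_m(R)\quad(1\leq s\leq R).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Pi(n)\geq n^{-a}$, some integer $k\in[n/2+1,n]$ has
$\Pi(k)\geq\Pi(k-1)/2$. Let
\[
H_0=\{m:\pi_m(k-1)\geq\Pi(k-1)/(8\Delta)\}.
\]
By \eqref{onestep}, $\|\mu|_{H_0}\|\geq1/4$. For $m\in H_0$ we have
$\pi_m(n/2)\geq n^{-2a}$.

Put $J=\lfloor\log_2n\rfloor-1$ and $f_m(j)=-\log_2\pi_m(2^j)$. For $m\in H_0$,
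this function is nondecreasing on $\{0,\dots,J\}$ with values in $[0,3aJ]$. Call
$j$ irregular for $m$ if $f_m(j)-f_m(i)>\sqrt a\,(j-i)$ for some $0\leq i<j$.
Starting from the largest irregular index and moving down, we cover the
irregular indices by disjoint intervals $(i,j]$ with this property. Their
number is therefore at most $3\sqrt aJ\leq J/4$. By averaging, some
$j\in[J/2,J]$ is regular for all marks in a set $H$ carrying at least half the
mass of $H_0$. Take $R=2^j$.
\end{proof}

Fix such $R$ and $H$. A \emph{chain} is a finite sequence of marked points whose
consecutive distances are at most $1$. It is \emph{rich} if each of its
consecutive subchains of diameter at least $\sqrt R$ contains a mark in $H$.
Define
\[
\eta(r)=\sup\PP\bigl(N(\gamma)\ncon B(y,r)\text{ in }B(x,20r)\bigr),
\]
where the supremum is over $|x-y|\leq10r$ and over deterministic rich chains
$\gamma\subset B(x,3r)$ of diameter at least $r$.

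\begin{lemma}\label{initial}
For every $\eta_0>0$ there are $a\in(0,1/144]$ and $R_0$, depending only on
$d$ and $\eta_0$, such that \eqref{reg} with $R\geq R_0$ implies
$\eta(R/14)\leq\eta_0$.
\end{lemma}

\begin{proof}
Put $r=R/14$ and take $x,y,\gamma$ as above. Let $x'\in\gamma$ be at distance at
least $r$ from another point of $\gamma$. Choose $y'\in B(y,r/2)$ with
$s:=|y'-x'|\in[r/2,R]$. The chain crosses the annuli around $x'$ with radii
$3i\sqrt R$ and $(3i+2)\sqrt R$, for $1\leq i\leq r/(40\sqrt R)$. It therefore
contains points $x_1,\dots,x_n\in B(x',r/8)$, with marks $m_i\in H$, such that
\begin{equation}\label{spacing}
n\geq c\sqrt R,\qquad|x_i-x_j|\geq|i-j|\sqrt R .
\end{equation}

Cover the unit sphere by caps $U_1,\dots,U_h$ of Euclidean radius $1/100$, where
$h=h(d)$. Let $A_{i,k}$ be the event that some path of $\omega\cup\{x_i\}$
starting at $x_i$ first leaves $B(x_i,s)$ in a direction belonging to
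$U_1\cup\dots\cup U_k$. Thus $A_{i,0}=\emptyset$ and $\PP(A_{i,h})=\pi_{m_i}(s)$.
Fix $\lambda\in(0,1)$. For each $i$, the first $k$ satisfying the first of the
inequalities
\begin{equation}\label{caps}
\PP(A_{i,k})\geq(1-\lambda^{k+1})\pi_{m_i}(s),\qquad
\PP(A_{i,k-1})\leq(1-\lambda^k)\pi_{m_i}(s)
\end{equation}
also satisfies the second. Keeping a fraction $1/h$ of the points, we may assume
that $k$ does not depend on $i$, and \eqref{spacing} persists. By rotation
invariance we may also assume that $U_k$ is centered at $(y'-x')/s$. A path
leaving $B(x_i,s)$ through $U_k$ then arrives in $B(y,r)$ without leaving
$B(x,20r)$.

Set $Z_j=n^{-1}\sum_i\mathbf 1_{A_{i,j}}/\pi_{m_i}(s)$, and let $V$ be the
decreasing event in the definition of $\eta(r)$. On $V$ we have $Z_k=Z_{k-1}$. By
\eqref{caps} and the Harris--FKG inequality,
\[
\PP(V)-\EE|Z_h-1|-\lambda^{k+1}\leq\EE[Z_k\mathbf 1_V]
=\EE[Z_{k-1}\mathbf 1_V]\leq(1-\lambda^k)\PP(V).
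\]
Hence $\PP(V)\leq\lambda+\lambda^{-h}\,\EE|Z_h-1|$.

Fix $\delta\in(0,1/2)$. Define $Z'$ as $Z_h$, with the same denominators, but
with arms to distance $\delta r$ instead of $s$. Then $Z'\geq Z_h$ and
$\EE Z_h=1$, while $\EE Z'\leq(28/\delta)^{\sqrt a}$ by \eqref{reg}. Two distinct
terms of $Z'$ are independent if $|x_i-x_j|>3\delta r$. Otherwise their events
imply two independent arms to distance $|i-j|\sqrt R/3$. Since
$2\sqrt a\leq1/2$, \eqref{reg} and \eqref{spacing} give
\[
\operatorname{Var}Z'\leq\frac{R^{10a}}n+
\frac2n\sum_{1\leq j\leq3\delta r/\sqrt R}\Bigl(\frac{6\sqrt R}j\Bigr)^{1/2}
\leq C\bigl(R^{-1/4}+\sqrt\delta\bigr).
\]
Finally, $\EE|Z_h-1|\leq(\operatorname{Var}Z')^{1/2}+2(\EE Z'-1)$. It remains to
choose $\lambda$, $\delta$, $a$ and $1/R_0$ small, in this order.
\end{proof}

Let $\theta$ be the probability that $\omega\cap B(0,R^3)$ contains a path that is
not rich. Let $1\leq r\leq R^2$ and $|x-y|\leq10r$. Suppose that
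$W\supset B(x,20r)$ is bounded and that $O\cap B(x,2r)=\emptyset$. Every path from
$O$ to $B(x,r)$ has a final piece in $B(x,3r)$ of diameter at least $r$. So
Proposition \ref{path} gives, for connections in $W$,
\begin{equation}\label{step}
\PP\bigl(O\con B(x,r),\ O\ncon B(y,r)\bigr)\leq\eta(r)^\sigma+\theta .
\end{equation}

\begin{lemma}\label{recursion}
There are $K\geq3$ and $\eta_0\in(0,1)$, depending only on $d$ and $\Delta$, such
that the following holds for $2\leq r\leq R^2$. If
$g:=\max\{\eta(r),\theta\}\leq\eta_0$, then $\eta(Kr)\leq g^2$.
\end{lemma}

\begin{proof}
Put $k=\lceil3/\sigma\rceil$. Any $k$ distinct points can be joined to the
interior of a given ball by $k$ disjoint nondegenerate segments. To see this,
choose $k$ endpoints in the ball, none on a line through two other points of the
configuration, and take a matching of minimal total length. Exchanging the
endpoints of two intersecting segments would shorten it.

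Take $x,y,\gamma$ as in the definition of $\eta(Kr)$. For $K\geq2k$, the chain
contains points $x_1,\dots,x_k$ at mutual distances at least $Kr/(2k)$. By the
previous remark, scaling and compactness, they can be joined to $B(y,Kr/2)$ by
segments whose lengths and mutual distances are at least $c(d,k)Kr$. Fix $K$ so
that $c(d,k)K\geq50$. The $20r$--neighborhoods $W_i$ of the segments are then
disjoint and contained in $B(x,20Kr)$.

Divide the $i$--th segment by points $z_0=x_i,z_1,\dots$ into at most $2K$ steps,
with lengths in $[5r,10r]$. Let $\gamma_i\subset B(x_i,r+1)$ be a subchain of
$\gamma$ of diameter at least $r$, and put $O=N(\gamma_i)$. With probability at
least $1-\eta(r)$, we have $O\con B(z_1,r)$ in $W_i$. We apply \eqref{step} to
each of the following steps. It follows that $O\ncon B(y,Kr)$ in $W_i$ with
probability at most $5Kg^\sigma$. These $k$ events are independent, so
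$\eta(Kr)\leq(5K)^kg^3$. Take $\eta_0=(5K)^{-k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dichotomy}]
Take $K,\eta_0$ from Lemma \ref{recursion}, and then $a$ from Lemma
\ref{initial}. Put
\[
\tau=3\cdot10^{16\Delta}/a,\qquad n_i=\eps^{-\tau10^{-i}},\qquad\mu_0=\mu .
\]
Assume that $\mu_0$ is not $n_0$--short. Suppose that, for some
$i\leq16\Delta$, we have a measure $\mu_i\leq(1+\eps^2)^i\mu$ which is not
$n_i$--short and satisfies $\|\mu_i\|\leq\Delta-i/16$. Let
$\mu'=(1+\eps^2)\mu_i$. For $\eps$ small we have $\mu'\leq(1+\eps)\mu$ and, by
Lemma \ref{sharp},
\[
\Pi^{\mu'}(n_i)\geq\eps^2/4\geq n_i^{-a}.
\]
Apply Lemma \ref{regular} to $\mu'$ and $n_i$, and set $\mu_{i+1}=\mu'|_{H^c}$.
Then $\|\mu_{i+1}\|\leq\Delta-(i+1)/16$. If $\mu_{i+1}$ is not $n_{i+1}$--short, we
repeat the construction. Masses are nonnegative, so we reach an index $i$ for
which $\mu_{i+1}$ is $n_{i+1}$--short. We show that the corresponding $\mu'$ is
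$L$--good.

A path that is not rich contains a piece of diameter at least $\sqrt R$ with all
marks outside $H$. Recall that $\sqrt{n_i}/2\leq R\leq n_i$ and
$n_{i+1}=n_i^{1/10}$. The Mecke formula gives
\[
\theta\leq2\Delta R^{3d}\,\Pi^{\mu_{i+1}}(\sqrt R/2)\leq\exp(-R^{1/10}).
\]
Let $L=K^jR/14$, with $j$ maximal subject to $L\leq R^2$. Then
$L\in[\eps^{-2},\eps^{-2\tau}]$. By Lemmas \ref{initial} and \ref{recursion},
\[
\eta(L)\leq\max\{\eta_0^{2^j},\theta\}\leq\exp(-R^c).
\]
Take a chain in $B(0,L-1)$ of diameter at least $L$, with all marks in $H$. The
definition of $\eta(L)$, with $|y|=10L$, shows that the origin has an entrance
with probability at least $1-\eta(L)$. Now use the Mecke formula and
\eqref{step}, with $O=N(\{o\})$ for $o\in B(0,4L)\setminus B(0,3L)$. The expected
number of entrances missing one of the required connections is at most
$CL^d(\eta(L)^\sigma+\theta)$. For $\eps$ small, the sum of the two error terms
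is less than $1/L$.
\end{proof}

\section{Reduction of the general case to the Poissonian one}\label{secgeneral}

We write $\xi_I$ for the set of points of $\xi$ with marks in $I$.

\begin{prop}\label{coupling}
Assume {\rm(B)} and fix $M$. There is $C$ such that the following holds for
$\zeta$ large, $\eps=1/\zeta$, and every Borel set $I$ with $\zeta^d\nu(I)\leq M$.
For each sign, one can couple $\xi$, of law $\Pp$, with a Poisson process
$\omega^\pm$ of intensity $(1\pm\eps)\rho\,dx\otimes\nu|_I$ and a random set
$\Xx\subset\RR^d$ so that:
\begin{itemize}
\item[(a)] any $k$ given balls or cubes, with diameters at most $\zeta^M$ and
mutual distances at least $\zeta^3$, all meet $\Xx$ with probability at most
$\zeta^{-k}$;
\item[(b)] there is an injection of $\xi_I\setminus\Xx$ into $\omega^+$,
respectively of $\omega^-\setminus\Xx$ into $\xi_I$, which preserves marks and
moves points by at most $b=C\ln\zeta$.
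\end{itemize}
Under {\rm(ii)} instead of {\rm(B)}, the statement for $\omega^+$ holds with
$\rho'/p$ in place of $\rho$.
\end{prop}

\begin{proof}
Under (ii), Strassen's theorem gives an injection of the $p$--thinning into the
Poisson process of intensity $\rho'$ which preserves the cubes. Thin both
processes further with parameter $\nu(I)/p$, using the same coins and marks for
matched points. Add independent points to reach the stated intensity, and take
$\Xx=\emptyset$.

Now assume (B). We pass through the cubic lattices $\Ll^\pm$ of intensities
$(1\pm\eps/2)\rho$. The construction of matchings from discrepancy bounds and
flows follows the ideas of \cite{La,ST}.

\smallskip\noindent$\bullet$ \emph{From $\xi$ to the lattices.}
Let $\phi$ be the uniform law on $\ZZ^d\cap[-\zeta^2,\zeta^2]^d$. Send the mass
$\phi(z)$ from $0$ to $z$ along a self--avoiding lattice path at bounded distance
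from the segment $[0,z]$. The resulting flow $\psi$ has divergence
$\delta_0-\phi$. It satisfies $|\psi(e)|\leq\min\{1,C(1+r)^{1-d}\}$ for edges $e$
at distance $r$ from the origin, and so $\sum_e\psi(e)^2\leq C\ln\zeta$. With
$\bar Y=\EE Y_0$, put
\[
J(e)=\sum_z(Y_z-\bar Y)\psi(e-z),\qquad V(x)=\sum_z(Y_z-\bar Y)\phi(x-z).
\]
Then $\operatorname{div}J=Y-\bar Y-V$.

Let $h=C_1\ln\zeta$. Call $x$ \emph{defective} if $|V(x)|>\eps\bar Y/2$, or if
$|J(e)|>h$ for an edge $e$ at $x$. We use the exponential Markov inequality and
(B), with $f_z=\pm\zeta^2\phi(x-z)$ or $f_z=\pm\psi(e-z)/C_0$. For any given
$M'$, this shows that $x$ is defective with probability at most $\zeta^{-M'}$ if
$C_1$ is large. For $k$ sites at mutual distances at least $C\zeta^2$, the
functions $f$ have disjoint supports. Applying (B) to their sums bounds by
$\zeta^{-M'k}$ the probability that all these sites are defective.

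Identify a finite set $U\subset\ZZ^d$ with $\bigcup_{z\in U}Q_z$, and let
$\partial U$ be its edge boundary. If $U$ contains no defective site, summing
$\operatorname{div}J$ over $U$ gives the first of the bounds
\[
\bigl|\hat\xi(U)-\bar Y|U|\bigr|\leq\tfrac\eps2\bar Y|U|+h|\partial U|,\qquad
\bigl|\Ll^\pm(U)-(1\pm\tfrac\eps2)\bar Y|U|\bigr|\leq C|\partial U| .
\]
The second is the usual estimate for lattice points.

Partition $\ZZ^d$ into cubic blocks of side $s=\lceil C_2h\rceil$. Let $U$ be a
finite union of blocks, and obtain $U'$ by adding the neighboring blocks. Every
boundary face of $U$ or $U'$ is a face of an added block. Therefore
$|\partial U|+|\partial U'|\leq2d|U'\setminus U|/s$. If $C_2$ is large and $U'$
has no defective site, we get
\[
\hat\xi(U)\leq\Ll^+(U'),\qquad\Ll^-(U)\leq\hat\xi(U').
\]
Let $\Xx_1$ be the $C_3s$--neighborhood of the defective cells, with $C_3$ large.
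By Hall's theorem for locally finite bipartite graphs, there are injections
\[
\hat\xi\setminus\Xx_1\to\Ll^+,\qquad\Ll^-\setminus\Xx_1\to\hat\xi
\]
with displacements at most $Cs$. We take the lexicographically first ones, which
depend measurably on $\hat\xi$. Give matched lattice points the marks of their
partners, and give the others independent marks. Each lattice then carries
i.i.d.\ marks of law $\nu$.

\smallskip\noindent$\bullet$ \emph{From the lattices to $\omega^\pm$.}
Call a lattice point occupied if its mark is in $I$. This has probability
$q=\nu(I)\leq M\zeta^{-2}$. A cell of $\Ll^+$ meets $\omega^+$ with probability
\[
1-\exp\{-q(1+\eps)/(1+\eps/2)\}\geq q .
\]
So we can couple, cell by cell, in such a way that each occupied point has a
point of $\omega^+$ with the same mark in its cell.

The mean number of points of $\omega^-$ in a cell of $\Ll^-$ is $(1-\eps')q$, with
$\eps'\in[\eps/2,\eps]$. Group these cells into cubes of $n\asymp\zeta^{3/2}$
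cells, and treat different cubes independently. Since $nq\to0$, for
$1\leq k\leq\ln\zeta$ we have
\[
\frac{\PP(\mathrm{Bin}(n,q)=k)}{\PP(\mathrm{Poi}((1-\eps')nq)=k)}
\geq\exp\bigl\{k\eps'-2k^2/n-\eps'nq-nq^2\bigr\}\geq1 .
\]
Hence we can arrange that a cube with $k\in[1,\ln\zeta]$ Poisson points has
exactly $k$ occupied points.

Number the cells of the cube so that consecutive cells are adjacent, and take
independent uniform variables $X_1,\dots,X_k$ in $[0,1]$. Put the $j$--th Poisson
point uniformly in cell number $\lceil nX_j\rceil$. Put the $j$--th occupied
point, with the same mark, in the $\lceil(n-j+1)X_j\rceil$--th cell among those
not yet occupied. Both marginal laws are correct. The two cell numbers differ
by less than $j$, so the displacement is at most $C\ln\zeta$.

Let $\Xx_2$ be the union of the cubes with more than $\ln\zeta$ Poisson points.
Such cubes occur independently, with probability smaller than any power of
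$1/\zeta$. We take $\Xx=\Xx_1$ for $\omega^+$. For $\omega^-$ we take the union of
$\Xx_2$ and the $C\ln\zeta$--neighborhood of $\Xx_1$. Composing the injections
gives (b). For $M'$ large, a union bound gives (a) for each of the two parts of
$\Xx$, with $\zeta^{-3k}$ in place of $\zeta^{-k}$. For their union we get
$2^k\zeta^{-3k/2}\leq\zeta^{-k}$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}\label{secproof}

For Theorem \ref{main}, put $\bar\rho=\rho$ and $\zeta=\zeta_c(\beta,\rho)$. For
Theorem \ref{second}, put $\bar\rho=\rho'/p$ and
$\zeta=\min\{\zeta_c(\beta,\bar\rho),B\mott\}$. In both cases $\zeta\to\infty$ and
$\zeta^d\nu(I_\zeta)$ is bounded, by Lemma \ref{threshold} and (i). Let
$\eps=1/\zeta$. Proposition \ref{dichotomy} applies, with $\tau$ independent of
$\beta$, to all models \eqref{rescale} with $t\leq2\zeta$ and intensity at most
$2\bar\rho$. We use Proposition \ref{coupling} with $I=I_\zeta$ and a large
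$M\geq2\tau+4$.

All moments of $\hat\xi([0,1]^d)$ are finite. This is clear under (B). Under (ii)
it holds because thinning multiplies the $k$--th factorial moment by $p^k$.

\subsection{The upper bound}
By \eqref{dilate},
$\zeta_c(\beta,(1+\eps)^2\bar\rho)\geq\zeta/(1+\eps)>\zeta-2$. So the model
associated with $\Gg_{\zeta-2}(\omega^+)$ does not percolate, even if its
intensity is multiplied by $1+\eps$. By Proposition \ref{dichotomy} it is
$\zeta^\tau$--short.

Put $\mathsf L=\zeta^{\tau+3}$. Call $v\in\ZZ^d$ bad if the cube
$\mathsf Lv+[-3\mathsf L,3\mathsf L]^d$ meets $\Xx$, or contains a path of
$\Gg_{\zeta-2}(\omega^+)$ of diameter at least $\mathsf L/2$. The second event has
probability at most $C\mathsf L^d2^{-\zeta}$. Hence the bad sites form a
$\delta$--sparse set, with $\delta\to0$ as $\beta\to\infty$.

Let $t=\zeta-2-2b$. Write $C_x$ for the component of $x$ in $\Gg_t(\xi)$ and
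$\mathsf d_x$ for its diameter. The injection sends paths of $\Gg_t(\xi_I)$
avoiding $\Xx$ to paths of $\Gg_{\zeta-2}(\omega^+)$. Therefore, if a component of
diameter larger than $2\mathsf L$ meets
$\mathsf Lv+[-\mathsf L/2,\mathsf L/2)^d$, then $v$ is bad. By Lemma
\ref{peierls}(a), the maximum of $\mathsf d_x$ over $x\in\hat\xi\cap[0,1]^d$
exceeds $Ck\mathsf L$ with probability at most $2^{-k}$. Campbell's formula and
the Cauchy--Schwarz inequality give
\begin{equation}\label{diam}
\EE_{\Pp_0}[\mathsf d_0^4]\leq C\mathsf L^4 .
\end{equation}

We now use test functions of the kind employed in \cite{FM}. For a unit vector
$a$, let $f_n=-\min_{z\in C_0}a\cdot z$ if $\mathsf d_0\leq n$, and $f_n=0$
otherwise. Then $|f_n|\leq\min\{\mathsf d_0,n\}$. In \eqref{var}, a term with
$x\in C_0$ vanishes if $\mathsf d_0\leq n$, and is at most $e^{-|x|}|x|^2$
otherwise. These terms disappear as $n\to\infty$, by dominated convergence.

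If $x\notin C_0$, the square is at most $3(|x|^2+\mathsf d_0^2+\mathsf d_x^2)$,
while
\[
c_{0,x}\leq e^{-\max\{t,|x|\}}\leq e^{1-t}e^{-|x|/t}.
\]
The symmetry of the Palm distribution \cite[Lemma 1(i)]{FM} lets us replace
$\mathsf d_x$ by $\mathsf d_0$. Thus
\[
a\cdot D(\beta)a\leq6e^{1-t}\,\EE_{\Pp_0}\Bigl[\sum_{x\in\hat\xi}e^{-|x|/t}
\bigl(|x|^2+\mathsf d_0^2\bigr)\Bigr].
\]
Splitting space into unit cubes, and using Campbell's formula and H\"older's
inequality, we find
\[
\EE_{\Pp_0}\sum_xe^{-|x|/t}|x|^2\leq Ct^{d+2},\qquad
\EE_{\Pp_0}\Bigl(\sum_xe^{-|x|/t}\Bigr)^2\leq Ct^{2d}.
\]
Together with \eqref{diam} and $b=C\ln\zeta$, this yields
\[
a\cdot D(\beta)a\leq Ce^{-t}t^d(t^2+\mathsf L^2)\leq\zeta^Ce^{-\zeta}.
\]
This proves Theorem \ref{second} and the upper bound in Theorem \ref{main}.

\subsection{The lower bound}
Here $\zeta=\zeta_c(\beta,\rho)$. Put $t=\zeta+1$ and $s=1+2\eps$. The model $\mu$
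in \eqref{rescale} percolates. By Proposition \ref{dichotomy}, some
$\mu'\leq(1+\eps)\mu$ is $L$--good with $\zeta^2\leq L\leq\zeta^{2\tau}$.

Dilate the Poisson process of $\mu'$ by $st$. Since $(1+\eps)s^{-d}\leq1-\eps$,
the result can be realized as a subset of $\omega^-$. Its edges are edges of
$\Gg_{st}(\omega^-)$, and $st\leq\zeta+4$. Outside $\Xx$, the injection sends them
to edges of $\Gg_{t'}(\xi)$, where $t'=\zeta+4+2b$.

Fix a unit vector $a$. By rotation invariance of the Poisson model, we may
orient the lattice of good sites so that $a$ is its first axis. After dilation
its spacing is $\mathsf L=10Lst\in[\zeta^3,\zeta^{2\tau+2}]$. Call a site bad if
it is not good, or if the ball of radius $2\mathsf L$ around it meets $\Xx$.
Again the bad sites form a $\delta$--sparse set with $\delta\to0$.

We conclude with the classical bound by disjoint crossings (cf.\ \cite{CC,F}).
Apply Lemma \ref{peierls}(c) to $n^{d-2}$ parallel squares in a box of $n^d$
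sites. For $n$ large, with probability at least $3/4$, the box has
$\mathcal N\geq n^{d-1}/4$ disjoint crossings in direction $a$ that avoid bad
sites. By \eqref{follow}, these produce $\mathcal N$ self--avoiding paths of
$\Gg_{t'}(\xi)$ in a fixed cube $Q$ of side $2n\mathsf L$. Each of them advances by
at least $(n-3)\mathsf L$ in direction $a$, and each point lies on at most $C(d)$
of them. With probability at least $1/4$ we have in addition
$\hat\xi(Q)\leq2\rho|Q|$. The numbers $l_i$ of edges of the paths then satisfy
$\sum_il_i\leq C|Q|$.

Take $f\in L^\infty(\Pp_0)$ and set $g(x)=a\cdot x-f(S_x\xi)$. For $n$ large, $g$
increases by at least $n\mathsf L/2$ along each path. On the above event, two
applications of the Cauchy--Schwarz inequality give
\[
\sum_{x\in\hat\xi\cap Q}\sum_{y\in\hat\xi}c_{x,y}\bigl(g(y)-g(x)\bigr)^2
\geq ce^{-t'}\sum_{i=1}^{\mathcal N}\frac{n^2\mathsf L^2}{l_i}
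\geq ce^{-t'}\frac{n^{2d}\mathsf L^2}{|Q|}.
\]
By Campbell's formula, the mean of the left side is $\rho|Q|$ times the
expectation in \eqref{var}. As $f$ is arbitrary,
\[
a\cdot D(\beta)a\geq c\,\mathsf L^{2-2d}e^{-t'}\geq\zeta^{-C}e^{-\zeta}.
\]
This completes the proof of Theorem \ref{main}.\qed

\section{Point processes satisfying the concentration bound}\label{examples}

\begin{prop}
Condition {\rm(B)} holds in each of the following cases.
\begin{itemize}
\item[(a)] For some lattice tiling, the field $(Y_z)$ has finite range of
dependence and $\EE e^{sY_0}<\infty$ for some $s>0$.
\item[(b)] $\hat\xi$ is a stationary determinantal process with a Hermitian,
locally trace class kernel $0\leq\mathsf K\leq1$.
\end{itemize}
\end{prop}

\begin{proof}
In case (a), $\ln\EE e^{s(Y_0-\EE Y_0)}\leq Cs^2$ for $|s|$ small. For $k$ large
the variables indexed by any one coset of $k\ZZ^d$ are independent. H\"older's
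inequality over the $k^d$ cosets then gives (B).

In case (b), let $f$ equal $f_z$ on $Q_z$. The self--adjoint trace class operator
$\mathsf T=\mathsf K^{1/2}(e^f-1)\mathsf K^{1/2}$ has eigenvalues at least $-1$.
Hence
\[
\EE\exp\Bigl\{\sum_{x\in\hat\xi}f(x)\Bigr\}=\det(1+\mathsf T)
\leq e^{\operatorname{Tr}\mathsf T}=\exp\Bigl\{\rho\int(e^f-1)\,dx\Bigr\}.
\]
We conclude with $e^f-1\leq f+f^2$, valid for $|f|\leq1$.
\end{proof}

Case (a) includes Poisson processes and Mat\'ern hard--core processes. It also
includes the diluted crystals of \cite[Section 6]{FM}. For these, take the
elementary cells as tiles. Each contains the same number of crystal sites,
whatever the random shift, so the $Y_z$ are i.i.d.\ binomial variables.

\begin{thebibliography}{FSS}

\bibitem[AHL]{AHL} V.~Ambegaokar, B.~I.~Halperin, J.~S.~Langer, \emph{Hopping
conductivity in disordered systems}, Phys. Rev. B \textbf{4} (1971), 2612--2620.

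\bibitem[CC]{CC} J.~T.~Chayes, L.~Chayes, \emph{Bulk transport properties and
exponent inequalities for random resistor and flow networks}, Comm. Math. Phys.
\textbf{105} (1986), 133--152.

\bibitem[DT]{DT} H.~Duminil-Copin, V.~Tassion, \emph{A new proof of the sharpness
of the phase transition for Bernoulli percolation and the Ising model}, Comm.
Math. Phys. \textbf{343} (2016), 725--745.

\bibitem[F]{F} A.~Faggionato, \emph{Mott's law for the v.r.h.\ random resistor
network and for Mott's random walk}, arXiv:2301.06318.

\bibitem[FH]{FH} A.~Faggionato, I.~Hartarsky, \emph{Crossings and diffusion in
Poisson driven marked random connection models}, arXiv:2507.03965.

\bibitem[FM]{FM} A.~Faggionato, P.~Mathieu, \emph{Mott law as upper bound for a
random walk in a random environment}, arXiv:math-ph/0608033.

\bibitem[FMi]{FMi} A.~Faggionato, H.~A.~Mimun, \emph{Left--right crossings in the
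Miller--Abrahams random resistor network and in generalized Boolean models},
Stochastic Process. Appl. \textbf{137} (2021), 62--105.

\bibitem[FSS]{FSS} A.~Faggionato, H.~Schulz-Baldes, D.~Spehner, \emph{Mott law as
lower bound for a random walk in a random environment}, Comm. Math. Phys.
\textbf{263} (2006), 21--64.

\bibitem[Fe]{Fe} Y.~Feng, \emph{Polynomial decay of the one-arm probability for
critical percolation in dimensions three and higher}, arXiv:2612.24674.

\bibitem[KN]{KN} G.~Kozma, S.~Nitzan, \emph{A reduction of the $\theta(p_c)=0$
problem to a conjectured inequality}, arXiv:2401.12397.

\bibitem[La]{La} M.~Laczkovich, \emph{Uniformly spread discrete sets in $\RR^d$},
J. London Math. Soc. \textbf{46} (1992), 39--57.

\bibitem[LP]{LP} G.~Last, M.~Penrose, \emph{Lectures on the Poisson process},
Cambridge University Press, 2018.

\bibitem[MR]{MR} R.~Meester, R.~Roy, \emph{Continuum percolation}, Cambridge
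University Press, 1996.

\bibitem[SE]{SE} B.~I.~Shklovskii, A.~L.~Efros, \emph{Electronic properties of
doped semiconductors}, Springer, 1984.

\bibitem[ST]{ST} M.~Sodin, B.~Tsirelson, \emph{Uniformly spread measures and
vector fields}, J. Math. Sci. \textbf{165} (2010), 491--497.

\end{thebibliography}
\end{document}
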